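\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Subset sums of perturbed polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Answering a question asked by Burr in 1979, and closing the gap between his
theorem and a construction of Burr and Erd\H os, we determine how far the
values of a polynomial can be moved before their subset sums may cease to
contain an infinite arithmetic progression. The threshold is the same for
fractional powers, for values at the primes, and for most slowly growing
geometric progressions.

For polynomials the answer reads as follows. Let $f$ have degree $k\ge1$ and a
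positive leading coefficient, and let $1\le x_1\le x_2\le\dotsb$ satisfy
$x_n=o(n^k)$. The subset sums of every sequence of positive integers
$a_n=f(n)+O(x_n)$ contain an infinite arithmetic progression if and only if
$\sum 1/x_n$ diverges.
\end{abstract}

\maketitle

\section{Background and summary of results}

For a sequence $A=(a_1,a_2,\dots)$ of positive integers, not necessarily
distinct, write
  $$ \Sigma(A):=\Big\{\sum_{n\in I}a_n\colon I\text{ is a finite set of
                                                        indices}\Big\}. $$
One calls $A$ \emph{complete} if $\Sigma(A)$ contains all large integers, and
\emph{subcomplete} if $\Sigma(A)$ contains an infinite arithmetic progression.
We say that $A$ is \emph{primitive} if no prime divides all but finitely many
of its terms. The polynomials whose values form a complete sequence were
characterized by Graham \cite{g1}. Burr then showed that completeness depends
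very little on the exact values.

\begin{theorem}[{Burr \cite[Theorems 1 and 3]{b}}]\label{t:burr}
Let $f$ be a non-constant polynomial with a positive leading coefficient, and
let $0\le\beta<1$. Every sequence of positive integers $a_n=f(n)+O(n^\beta)$
is subcomplete, and it is complete if it is primitive.
\end{theorem}

Burr \cite[p.~360]{b} asked whether an error $O(n)$ can be allowed. Not much
more than this can be true, whatever sequence is being perturbed.

\begin{theorem}[{Burr--Erd\H os \cite[Theorem 2.1]{be}}]\label{t:be}
If $x_n$ are positive integers and $\sum 1/x_n$ is sufficiently small, then for
every sequence of positive integers $(s_n)$ there is a sequence of integers
$a_n\in[s_n,s_n+x_n]$ which is not subcomplete.
\end{theorem}

The reason is simple. Let $\|\cdot\|$ denote the distance to the nearest
integer. One can choose $a_n$ with $\|\sqrt2\,a_n\|=O(1/x_n)$, and then
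$\|\sqrt2\,u\|<1/4$ for all $u\in\Sigma(A)$. No infinite progression has this
property.

Burr and Erd\H os asked whether an error $O(n)$ already suffices to destroy the
subcompleteness of every sequence. This was recently answered in the negative.

\begin{theorem}[{Guo \cite[Theorem 1.1]{guo}}]\label{t:guo}
There is an increasing sequence of integers $(s_n)$ with $s_n^{1/n}\to2$ such
that every sequence of positive integers $a_n=s_n+O(n\log n)$ is subcomplete.
\end{theorem}

Another version of \cite{guo} treats more general subexponential errors with a
divergent sum of reciprocals. The sequence in Theorem \ref{t:guo} is built for
the purpose: it contains many pairs of terms whose difference barely exceeds
the permitted error. Burr's question, which concerns a sequence given in
advance, has to our knowledge remained open.

We show that the obstruction found by Burr and Erd\H os is the only one for
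polynomials, and for several other natural sequences. Call a positive
increasing function $f$, defined for large real $u$, \emph{power-like} if for
some integer $k\ge1$ it has $k$ continuous derivatives and
\begin{equation}\label{e:power}
  f(u)\le u^{k+o(1)},\qquad |f^{(j)}(u)|\asymp u^{-j}f(u)\quad(1\le j\le k)
\end{equation}
as $u\to\infty$. The polynomials of Theorem \ref{t:burr} are power-like, and so
is $u^\beta(\log u)^\gamma$ for $\beta>0$ and real $\gamma$, with
$k=\lceil\beta\rceil$. Let $\rho=1.3247\ldots$ be the real root of
$\rho^3=\rho+1$. Our main result is proved in Section \ref{s:proof}.

\begin{theorem}\label{t:main}
There is a set $\mathcal E$ of real numbers, of Hausdorff dimension zero, with
the following property. Let $1\le x_1\le x_2\le\dotsb$ be real numbers, and
suppose that one of the following holds, with $f$ power-like and $\kappa,t>0$:
\begin{itemize}
\item[(i)] $s_n=f(m_n)$, where $m_1<m_2<\dotsb$ are integers with
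  $m_n\sim\kappa n$, and $x_n=o(s_n)$;
\item[(ii)] $s_n=f(m_n)$, where $m_1<m_2<\dotsb$ are primes with
  $m_n\sim\kappa n\log n$, and $x_n=o(s_n)$;
\item[(iii)] $s_n=t\alpha^n$, where $\alpha\in(1,\rho)\setminus\mathcal E$, and
  $x_n=O(s_n^{1-\delta})$ for some $\delta>0$.
\end{itemize}
Then all sequences of positive integers $a_n=s_n+O(x_n)$ are subcomplete if and
only if
\begin{equation}\label{e:div}
  \sum_{n=1}^\infty\frac1{x_n}=\infty.
\end{equation}
If \eqref{e:div} holds, the difference of the progression can be chosen to
divide all but finitely many $a_n$. In particular, the primitive sequences of
this form are complete.
\end{theorem}

The condition $x_n=o(s_n)$ in (i) cannot be weakened to $x_n\le s_n$. To see
this, let $s_n=n^k$ with $k\ge2$, and take integers $1=u_1<v_1<u_2<v_2<\dotsb$
with $v_j\ge 2u_j^k$ and $u_{j+1}>v_j+v_j^k$. Put
  $$ (x_n,a_n):=\begin{cases}(n^k,\,u_j^k)&\text{if }u_j\le n\le v_j,\\
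                  (v_j^k,\,n^k)&\text{if }v_j<n<u_{j+1}.\end{cases} $$
Then $|a_n-s_n|\le x_n\le s_n$ and \eqref{e:div} holds. However, the first $v_j$
terms add up to at most $v_j^k/2$, while all later terms exceed $v_j^k$, so that
$\Sigma(A)$ has unbounded gaps.

Burr's question thus has a positive answer.

\begin{corollary}\label{c:burr}
Theorem \ref{t:burr} remains true for $\beta=1$. If $\deg f\ge2$, it remains true
with the error $O(n(\log n)^\gamma)$ if and only if $\gamma\le1$.
\end{corollary}

\begin{proof}
If $\deg f\ge2$, apply Theorem \ref{t:main}(i) with $m_n=n$ and
$x_n=n(1+\log n)^\gamma$, where we can assume that $\gamma\ge0$. If $\deg f=1$,
the assumption amounts to $a_n=O(n)$. This degenerate case is
Proposition \ref{p:linear} below.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Write $\T=\mathbb R/\Z$. For a sequence $C=(c_j)$ of positive integers let
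  $$ H(C):=\Big\{\theta\in\T\colon\sum_j\|\theta c_j\|<\infty\Big\},\qquad
     Z(C):=\{\theta\in\T\colon\|\theta c_j\|\to0\}. $$
The set $H(C)$ is a group, and a fraction with reduced denominator $q$ belongs
to it exactly when $q$ divides all but finitely many $c_j$. The combinatorial
half of the argument is the following criterion.

\begin{theorem}\label{t:crit}
Let $A=(a_n)$ be a sequence of positive integers with $a_n\to\infty$ and
$\limsup a_{n+1}/a_n<\rho$. If all elements of $H(A)$ are rational, then
$\Sigma(A)$ contains an infinite arithmetic progression whose difference divides
all but finitely many $a_n$.
\end{theorem}

Criteria of this kind go back to Cassels \cite{c}. The closest ones are due to
Bergelson and Simmons \cite[Theorem 2.1]{bs}, to Fan
\cite[Corollary 1.3 and Theorem 2.1]{f} and, for subcompleteness, to Guo
\cite[Lemma 3.1]{guo}. Theorem \ref{t:crit} differs from these mainly in the
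admissible rate of growth.

Like Fan, we split $A$ into three parts. Two of them will nearly fill long
progressions with some difference $q$. The subset sums of the third will have
relative density bounded below, independently of $q$, in a residue class modulo
$q$. Once the two densities add up to more than $1$ the box principle applies,
as in Lev's treatment of sums of many dense sets \cite[Lemma 1]{l}. The other
half of the argument is to show that under \eqref{e:div} no perturbation can
put an irrational number into $H(A)$.

We take the box principle first. Call a sequence of positive integers $B=(b_j)$
\emph{gapless}, with constant $G\in\mathbb N$, if
$b_j\le G+b_1+\dots+b_{j-1}$ for all $j$. In this case induction on $k$ gives the
familiar identity (cf.\ \cite[Lemma 3.2]{be})
\begin{equation}\label{e:gap}
  \Sigma(b_1,\dots,b_k)+[0,G-1]=[0,G+b_1+\dots+b_k-1],
\end{equation}
where the intervals are intervals of integers. In particular, $\Sigma(B)$ meets
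every block of $G$ consecutive non-negative integers.

\begin{lemma}\label{l:box}
Let $B$ be gapless with constant $G$, and let $q$ divide all but finitely many
terms of $B$. Suppose that, for every $L$, the set $T\subseteq\Z$ contains more
than $(1-1/(2G))L$ terms of some $L$-term progression with difference $q$. Then
$T+\Sigma(B)$ contains an infinite progression with difference $q$.
\end{lemma}

\begin{proof}
Choose $k$ so that $q\mid b_j$ for $j>k$, and put $M:=G+b_1+\dots+b_k$. By
\eqref{e:gap}, the set $\Sigma(b_1,\dots,b_k)\subseteq[0,M-1]$ has at least
$M/G$ elements, so at least $M/(Gq)$ of them lie in one class $r$ modulo $q$.
The sequence $(b_j)_{j>k}$ is gapless with constant $M$, and its subset sums are
multiples of $q$. Hence every block of $2M$ consecutive non-negative integers
contains at least $M/(Gq)$ elements of $\Sigma(B)$ from the class $r$.

Let $\Pi$ be a $2M$-term progression with difference $q$ and
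$|\Pi\setminus T|<M/G$, and let $y\in\Pi$. If $N\equiv y+r\pmod q$ is large,
then $N-\Pi$ is the intersection of the class $r$ with a block of $2Mq$
consecutive non-negative integers. It therefore contains at least $M/G$ elements
of $\Sigma(B)$, and one of these lies in $N-T$.
\end{proof}

The set $T$ is supplied by a spectral argument. Related uses of random subset
sums can be found in \cite{ahl} and in \cite{f}, the latter relying on work of
Griesmer \cite{gr}.

\begin{proposition}\label{p:three}
Let $B$, $B'$ and $C$ be infinite sequences of positive integers. Suppose that
$B$ and $B'$ are gapless, that $Z(C)$ is countable, and that every element of
$H(C)$ is rational and lies in $H(B')$. Then $\Sigma(B)+\Sigma(C)+\Sigma(B')$
contains an infinite progression whose difference $q$ satisfies $1/q\in H(C)$.
\end{proposition}

\begin{proof}
For $S\subseteq\Z$ let $\mu(S)$ be the limit of $|S\cap[1,n]|/n$ along a fixed
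non-principal ultrafilter. Thus $\mu$ is finitely additive and translation
invariant. Put
  $$ T_k:=\Sigma(B)+\Sigma(c_1,\dots,c_k),\qquad \delta_k:=\mu(T_k),\qquad
     \varphi_k(h):=\mu\big(T_k\cap(T_k+h)\big). $$
The numbers $\delta_k$ increase to a limit $\delta$, which is positive by
\eqref{e:gap}. The functions $\varphi_k$ are even and positive definite, and they
increase to a function $\varphi$ with
\begin{equation}\label{e:phi}
  0\le\varphi-\varphi_k\le2(\delta-\delta_k).
\end{equation}
By Herglotz's theorem, $\varphi(h)=\int\cos(2\pi h\theta)\,d\sigma(\theta)$ for a
positive measure $\sigma$ on $\T$ of total mass $\delta$.

If $u\in\Sigma(c_{k+1},\dots,c_l)$, then $T_k+u\subseteq T_l\cap(T_l+u)$, whence
\begin{equation}\label{e:rigid}
  \int\cos(2\pi u\theta)\,d\sigma(\theta)\ge\delta_k.
\end{equation}
Averaging over all $2^{l-k}$ choices of the summands of $u$, we get
  $$ \int\prod_{j=k+1}^l|\cos(\pi c_j\theta)|\,d\sigma(\theta)\ge\delta_k. $$
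As $l\to\infty$, the product tends to $0$ outside $Z(C)$. Hence
$\sigma(Z(C))\ge\delta_k$ for all $k$, so that $\sigma$ is carried by the
countable set $Z(C)$.

Let $\theta$ be an atom of $\sigma$, and choose $k$ with
$\delta-\delta_k<\sigma(\{\theta\})$. Then \eqref{e:rigid} forces
$\cos(2\pi u\theta)>0$, that is, $\|u\theta\|<1/4$, for all
$u\in\Sigma(c_{k+1},c_{k+2},\dots)$. For $j>k$ let $\omega_j\in(-1/4,1/4)$
represent $c_j\theta$. The partial sums of the positive $\omega_j$ advance in
steps shorter than $1/4$ and avoid $[1/4,3/4]$, so they stay below $1/4$. The
negative $\omega_j$ are treated in the same way. Therefore $\theta\in H(C)$.

Let $G$ be a constant for $B'$, and put $\eps:=1/(3G)$. As $H(C)$ is a group of
rationals carrying $\sigma$, it has a finite subgroup $q^{-1}\Z/\Z$ of measure at
least $(1-\eps/4)\delta$. Then $\varphi(qh)\ge(1-\eps/2)\delta$ for all $h\in\Z$.
By \eqref{e:phi}, there is $k$ with $\varphi_k(qh)\ge(1-\eps)\delta_k$ for all
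$h$. Summing over $h=1,\dots,L$, we find $y\in T_k$ such that $y+qh\in T_k$ for at
least $(1-\eps)L$ of these $h$. Since $1/q\in H(B')$, Lemma \ref{l:box} applies to
$T_k$ and $B'$.
\end{proof}

The countability of $Z(C)$ comes from a classical observation, going back to
Eggleston \cite{eg}.

\begin{lemma}\label{l:sep}
Let $C=(c_j)$ satisfy $c_j\to\infty$ and $c_{j+1}\le\Lambda c_j$ for all $j$, and
put $\eps:=1/(4\Lambda)$. If $\|\theta-\theta'\|\le\eps/c_m$, and
$\|\theta c_j\|,\|\theta'c_j\|\le\eps$ for all $j\ge m$, then $\theta=\theta'$.
Consequently, for each $m$ only finitely many $\theta\in\T$ satisfy
$\sup_{j\ge m}\|\theta c_j\|\le\eps$, and $Z(C)$ is countable.
\end{lemma}

\begin{proof}
Write $\omega:=\|\theta-\theta'\|$. If $j\ge m$ and $\omega c_j\le2\eps$, then
$\omega c_{j+1}\le1/2$, and so $\omega c_{j+1}=\|\omega c_{j+1}\|\le2\eps$. Thus
$\omega c_j$ is bounded, and $\omega=0$.
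\end{proof}

Next we extract from $A$ a thin subsequence with the same group $H$.

\begin{lemma}\label{l:select}
Let $A=(a_n)$ satisfy $a_n\to\infty$ and $a_{n+1}\le2a_n$ for all $n$, and let
$L\in\mathbb N$. There is an infinite set of indices $I$, with all differences of
consecutive elements in $[L,3L]$, such that $C=(a_n)_{n\in I}$ satisfies
$H(C)=H(A)$.
\end{lemma}

\begin{proof}
Let $D:=\{2L,4L,6L,\dots\}$, $\Lambda:=2^{4L}$ and $\eps:=1/(4\Lambda)$. By
Lemma \ref{l:sep}, for $m\in D$ the set
  $$ \Theta_m:=\{\theta\in\T\colon\|\theta a_n\|\le\eps
                                \text{ for all }n\in D,\ n\ge m\} $$
is finite. If all $\Theta_m$ lie in $H(A)$, take $I=D$. Otherwise, list the
elements of $\bigcup_m\Theta_m\setminus H(A)$ as $\theta_1,\theta_2,\dots$, each
appearing infinitely often.

We choose elements $m_1<m_1'<m_2<m_2'<\dotsb$ of $D$ and finite sets $U_i$,
starting with $m_1=2L$. Given $m_i$, use compactness to find $m_i'$ such that
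every $\theta$ with $\|\theta a_n\|\le\eps$ for all $n\in D\cap[m_i,m_i']$ is
within $\eps/a_{m_i}$ of $\Theta_{m_i}$. Since $\theta_i\notin H(A)$, there is a
finite set $U_i$ of integers exceeding $m_i'+2L$, all congruent modulo $4L$, with
  $$ \sum_{n\in U_i}\|\theta_ia_n\|\ge1. $$
Then take $m_{i+1}>\max U_i+2L$.

For every $n\in\bigcup_iU_i$, replace the element of $D$ nearest to $n$ (the
smaller one, in case of a tie) by $n$. Let $I$ be the resulting set and let $D'$
be the set of elements of $D$ not replaced. No two consecutive elements of $D$
are replaced, so the gaps of $I$ lie in $[L,3L]$ and those of $D'$ are at most
$4L$. Moreover, $D\cap[m_i,m_i']\subseteq D'$ for all $i$.

Let $\theta\in H(C)$. For $i$ large, $\|\theta a_n\|\le\eps$ for all $n\in D'$ with
$n\ge m_i$. Hence $\theta$ is within $\eps/a_{m_i}$ of some
$\theta'\in\Theta_{m_i}$, and Lemma \ref{l:sep}, applied to $(a_n)_{n\in D'}$,
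gives $\theta=\theta'$. By the choice of the sets $U_i$, none of
$\theta_1,\theta_2,\dots$ lies in $H(C)$. Therefore $\theta\in H(A)$. The
inclusion $H(A)\subseteq H(C)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
After discarding finitely many terms we have $a_{n+1}\le\gamma a_n$ for all $n$,
where $1<\gamma<\rho$. Since
$\sum_{i\ge1}\gamma^{-2i-1}=1/(\gamma^3-\gamma)>1$, we can fix $R$ with
$\sum_{i=1}^R\gamma^{-2i-1}\ge1$. Take $I$ and $C$ from Lemma \ref{l:select},
with $L=2R+1$. By Lemma \ref{l:sep}, the set $Z(C)$ is countable.

Let $n_1<n_2<\dotsb$ be the indices outside $I$, and distribute the terms
$a_{n_j}$ alternately between $B$ and $B'$. Any $2R+1$ consecutive integers
include at most one element of $I$. So for large $j$ and $1\le i\le R$ we have
$n_j-n_{j-2i}\le2i+1$, and hence
  $$ \sum_{i=1}^Ra_{n_{j-2i}}\ge a_{n_j}\sum_{i=1}^R\gamma^{-2i-1}\ge a_{n_j}. $$
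Thus $B$ and $B'$ are gapless. As $H(C)=H(A)\subseteq H(B')$, the result follows
from Proposition \ref{p:three}.
\end{proof}

We pass to the Diophantine half. The one property of $(s_n)$ that matters here is
that no small multiple of it clusters around the integers. For real $N$ we write
$s(N):=s_{\lfloor N\rfloor}$ and $x(N):=x_{\lfloor N\rfloor}$. Finitely many
terms of $(s_n)$ play no role, and we take them to be positive.

\begin{lemma}\label{l:res}
There is a set $\mathcal E$ of Hausdorff dimension zero such that the following
holds for each sequence $(s_n)$ of Theorem \ref{t:main}. Given $\lambda\in(1,2]$
and $\eta\in(0,1/2]$, there is $c\in(0,1)$ such that, for all large $N$,
  $$ \sum_{n\le\lambda N}\|\xi s_n\|\ge cN\qquad\text{whenever}\quad
                                        \frac1{s(N)}\le\xi\le N^{-\eta}. $$
\end{lemma}

\begin{proof}
Consider first cases (i) and (ii). Put $P:=m_{\lfloor N\rfloor}$ and
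$F:=\xi f(P)$. For large $N$ we have $m_n\in(P,3P]$ for all
$n\in(N,\lambda N]$, and $1\le F\le P^{k-\eta/2}$ by \eqref{e:power}. Given
$\eps\in(0,1/4)$, let
  $$ \mathcal R:=\{m\in(P,3P]\cap\Z\colon\|\xi f(m)\|\le\eps\}. $$
We claim that for $N>N_0(\eps)$ the set $\mathcal R$ has $O(\eps P)$ elements, of
which $O(\eps P/\log P)$ are prime, the implied constants being independent of
$\eps$ and $\xi$. In either case it follows that only $O(\eps N)$ indices
$n\in(N,\lambda N]$ satisfy $\|\xi s_n\|\le\eps$, and a sufficiently small fixed
$\eps$ yields the assertion.

Let $j\in[1,k]$ be least with $F\le P^{j-\eta/2}$. Suppose that $j=1$. Since
$\xi f'\asymp F/P$ on $[P,3P]$, the set $\mathcal R$ is covered by $O(F)$
intervals of length $\eps P/F\ge P^{\eta/4}$. The claim follows by trivial
counting and by the Brun--Titchmarsh inequality.

Suppose that $j\ge2$, so that $P^{-5/4}\le F/P^j\le P^{-\eta/2}$. Put
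$\tau:=\eta/2^{k+2}$ and $J:=2^{j-1}$. For positive integers $h,d\le P^\tau$, the
$j$th derivative of $u\mapsto h\xi f(du)$ on $[P/d,3P/d]$ has order of magnitude
  $$ \Delta:=hd^jF/P^j\in[P^{-5/4},P^{-\eta/4}]. $$
Van der Corput's $j$th derivative estimate \cite[Theorems 5.9, 5.11 and 5.13]{t}
gives
  $$ \sum_{P/d<u\le3P/d}e^{2\pi ih\xi f(du)}
       \ll P\Delta^{1/(2J-2)}+P^{1-2/J}\Delta^{-1/(2J-2)}\ll P^{1-\tau}. $$
By the Erd\H os--Tur\'an inequality, for every $d\le P^\tau$ the number of
multiples of $d$ in $\mathcal R$ is
  $$ 4\eps P/d+O(P^{1-\tau}\log P). $$
The case $d=1$ is the first part of the claim. Selberg's upper bound sieve
\cite[Chapter 3]{hr}, with the primes below $z:=P^{\tau/4}$, bounds the number of
primes in $\mathcal R$ by $4\eps P/\log z+O(z^2P^{1-\tau}\log P)$. This gives the
second part.

Case (iii) rests on an argument of Erd\H os \cite{e} and Kahane \cite{k}, which
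we recall. Let $\mathcal E$ consist of those $\alpha\in(1,2]$ such that, for
every $\nu>0$, there are infinitely many $M$ with
\begin{equation}\label{e:ek}
  \sum_{n=1}^M\|y\alpha^n\|<\nu M\quad\text{for some }y\in[1,2].
\end{equation}
Write $y\alpha^n=K_n+\eps_n$ with $K_n\in\Z$ and $|\eps_n|\le1/2$. A direct
computation gives
  $$ |K_{n+2}-K_{n+1}^2/K_n|\le18\max\{|\eps_n|,|\eps_{n+1}|,|\eps_{n+2}|\}. $$
So $K_n$ and $K_{n+1}$ leave at most $19$ possibilities for $K_{n+2}$, and only
one if the maximum is below $1/36$. Under \eqref{e:ek}, the maximum is at least
$1/36$ for at most $108\nu M$ values of $n\le M-2$. The number of possible
sequences $K_1,\dots,K_M$ is therefore $O(e^{g(\nu)M})$, where $g(\nu)\to0$ as
$\nu\to0$. If $\alpha\ge\alpha_0>1$, then
$\alpha=K_M/K_{M-1}+O(\alpha_0^{-M})$. Hence $\mathcal E\cap[\alpha_0,2]$ has
Hausdorff dimension at most $g(\nu)/\log\alpha_0$ for every small $\nu$, and
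$\mathcal E$ has dimension zero.

Now let $\alpha\in(1,\rho)\setminus\mathcal E$, and let $N$ be so large that
$\xi t<1$. Let $n_0\le N$ be the least index with $y:=\xi s_{n_0}\ge1$. Then
$y\in[1,2]$, and the assertion follows from the failure of \eqref{e:ek} for some
fixed $\nu>0$ and $M=\lfloor\lambda N\rfloor-n_0\ge(\lambda-1)N-1$.
\end{proof}

Modulo $1$, the perturbation erases all connection between $\theta a_n$ and
$\theta s_n$. The connection is restored if we multiply by an integer $q$ for
which $\|q\theta\|x_n$ is small. By Dirichlet's theorem this costs a factor
$O(x_n)$, which accounts for the series \eqref{e:div}. If $\|q\theta\|$ is too
small for Lemma \ref{l:res} to apply, we keep the same $q$ and use later terms of
the sequence.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\sum1/x_n$ converges, apply Theorem \ref{t:be} to $\lceil s_n\rceil$ and a
large integer multiple of $\lceil x_n\rceil$.

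Assume now \eqref{e:div}, and let $a_n=s_n+O(x_n)$. Then $a_n\sim s_n\to\infty$,
and $a_{n+1}/a_n$ tends to $1$ in cases (i) and (ii), and to $\alpha$ in case
(iii). By Theorem \ref{t:crit}, it suffices to show that $\sum\|\theta a_n\|$
diverges for every irrational $\theta$.

By \eqref{e:power} with $j=1$, a power-like function $f$ eventually exceeds a
positive power of $u$, and satisfies $f(2u)=O(f(u))$. In all three cases we can
therefore fix $\eta\in(0,1/2]$ and $\lambda\in(1,2]$ with
\begin{equation}\label{e:room}
  N^\eta=o(s(N))\qquad\text{and}\qquad x(\lambda^2N)=o(s(N)).
\end{equation}
Replacing $x_n$ by $\max\{x_n,n^\eta\}$ preserves \eqref{e:room}. It also
preserves \eqref{e:div}: if the $n$th term is changed, then the $n$th partial sum
of the new series is at least $n^{1-\eta}$. After multiplying by a constant, we
can thus assume that
  $$ x_n\ge n^\eta\qquad\text{and}\qquad|a_n-s_n|\le x_n\qquad(n\ge1). $$

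Take $c$ from Lemma \ref{l:res}, and put $K:=4\lambda/c$ and
  $$ N_i:=\lambda^i,\qquad X_i:=x(\lambda N_i),\qquad
     W_i:=\sum_{cN_i/2<n\le\lambda N_i}\|\theta a_n\|. $$
Each $n$ occurs in a bounded number of the sums $W_i$, so it is enough to prove
that $\sum W_i$ diverges.

Let $i$ be large. By Dirichlet's theorem there is a positive integer $q\le KX_i$
with
  $$ 0<\xi:=\|q\theta\|\le\frac1{KX_i}. $$
Let $l=l(i)$ be the least integer $l\ge i$ with $\xi s(N_l)\ge1$. We have
\begin{equation}\label{e:small}
  \xi X_l\le1/K.
\end{equation}
This is clear if $l=i$. If $l>i$, then
$\xi X_l<x(\lambda^2N_{l-1})/s(N_{l-1})$, and \eqref{e:small} follows from
\eqref{e:room}. In particular $\xi\le1/X_l\le N_l^{-\eta}$, so that
Lemma \ref{l:res} applies with $N=N_l$.

Since the $a_n$ are integers, \eqref{e:small} gives
  $$ q\|\theta a_n\|\ge\|q\theta a_n\|=\|\xi a_n\|\ge\|\xi s_n\|-1/K
                                            \qquad(n\le\lambda N_l). $$
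The indices $n\le cN_l/2$ contribute at most $cN_l/4$ to the sum in
Lemma \ref{l:res}, and hence
  $$ qW_l\ge cN_l-\frac{cN_l}4-\frac{\lambda N_l}K=\frac{cN_l}2. $$
As $q\le KX_i$, we conclude that
  $$ \frac{N_i}{X_i}\le\frac{2K}c\,\lambda^{i-l(i)}\,W_{l(i)}. $$
Summing over all $i\ge i_0$, with $i_0$ large, and recalling that $l(i)\ge i$, we
obtain
  $$ \sum_{i\ge i_0}\frac{N_i}{X_i}
                 \le\frac{2K}c\cdot\frac\lambda{\lambda-1}\sum_lW_l. $$
The left-hand side is infinite by \eqref{e:div}, because the sum of $1/x_n$ over
$n\in(N_{i+1},N_{i+2}]$ is at most $\lambda^2N_i/X_i$.
\end{proof}

There remains the degenerate case of Corollary \ref{c:burr}. When the implied
constant is sufficiently small, the subcompleteness asserted below is a theorem
of Szemer\'edi and Vu \cite[Theorem 6.3]{sv}. Our use of continued fractions is
close to that in \cite[Lemma 4.1]{guo}.

\begin{proposition}\label{p:linear}
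Every sequence of positive integers $a_n=O(n)$ is subcomplete, and it is complete
if it is primitive.
\end{proposition}

\begin{proof}
If some value $v$ occurs infinitely often, then all multiples of $v$ are subset
sums of every tail of $A$. If $A$ is also primitive, the residues occurring
infinitely often generate $\Z/v\Z$, so the subset sums of finitely many terms
cover all residues. This settles both assertions in this case.

Otherwise we can rearrange $A$ to be non-decreasing and unbounded, keeping
$a_n=O(n)$. Set aside a subsequence $U$, the $i$th term of which has index at
least $2^i$, such that every integer which fails to divide infinitely many terms
of $A$ fails to divide infinitely many terms of $U$. Distribute the other terms
cyclically among four sequences $B$, $B'$, $V$ and $V'$. Each of the four tends
to infinity and has $n$th term $O(n)$, so the ratio of a term to the sum of its
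predecessors tends to $0$. Hence $B$ and $B'$ are gapless, and a tail of $V'$ can
be cut into consecutive blocks whose sums $w_j$ satisfy $w_{j+1}/w_j\to2$.

Write $V=(v_n)$, with $v_n\le Kn$. If $\theta$ is irrational and $Q$ is a large
denominator of one of its convergents, then $\|v\theta\|>1/(2Q)$ for $0<v<Q$. The
indices $n\in(Q/(2K),Q/K)$ thus contribute at least $1/(5K)$ to
$\sum\|\theta v_n\|$, and so $\theta\notin H(V)$.

Let $C$ consist of the terms of $U$ and $V$ and the numbers $w_j$. Then $Z(C)$ is
countable by Lemma \ref{l:sep}, applied to $(w_j)$. The elements of $H(C)$ are
rational, and they lie in $H(A)$ by the choice of $U$. Both assertions now follow
from Proposition \ref{p:three}.
\end{proof}

\section{Concluding remarks and open problems}

Apart from growth conditions, the proof of Theorem \ref{t:main} uses nothing
about $(s_n)$ except the conclusion of Lemma \ref{l:res}. It is natural to expect
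the same series test for smooth sequences of intermediate growth, such as
$e^{\sqrt n}$ or the partition function. We do not know how to prove
Lemma \ref{l:res} for these sequences.

For geometric progressions the test fails at $\alpha=\rho$. The sum $a_n$ of the
$n$th powers of the three roots of $z^3-z-1$ is an integer of the form
$\rho^n+o(1)$, and $\|\rho a_n\|$ decays geometrically. After a change of
finitely many terms, all $a_n$ are positive and $\sum\|\rho a_n\|<1/4$. This gives
a bounded perturbation of $\rho^n$ which is not subcomplete. We have not
determined the exceptional bases below $\rho$. Nor do we know whether case (iii)
extends, outside a small set, up to the golden ratio, which is the range in
Graham's problem on the sequences $\lfloor t\alpha^n\rfloor$ (see \cite{g2,f}).

Finally, Conlon, Fox and Pham \cite{cfp} showed that whenever a complete
polynomial sequence is finitely colored, every large integer is a sum of distinct
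terms of one color. It would be interesting to know how large a perturbation this
stronger property can withstand, under suitable congruence conditions.

\end{document}
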